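\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\dd}{\mathrm d}
\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lb}{\underline L}
\newcommand{\bg}{\mathbf g}
\newcommand{\bD}{\mathbf D}
\newcommand{\mTB}{m_{\rm TB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The characteristic mass with a cosmological constant:\\ a balance formula in all dimensions and sharp lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a balance formula for the mass of null hypersurfaces with rapidly decaying shear in all space-time dimensions $n+1\ge4$, extending the four-dimensional formula of Chru\'sciel and Ifsits. For $\Lambda<0$ we estimate its renormalised terms sharply. Under the dominant energy condition, and without symmetries, this gives three results in every dimension: positivity of the mass of light-cones; the null Penrose inequality for toroidal black holes, and for spherical ones of at least the Hawking--Page radius; and the Horowitz--Myers inequality for null hypersurfaces emitted by a submanifold of codimension three. For $n=3$ we also obtain the null Penrose inequality in higher genus.
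\end{abstract}

\tableofcontents

\section{Introduction}

Lower bounds for the total mass of spacelike initial data with a negative cosmological constant $\Lambda$ have been studied at length (see \cite{CMT,CW,GT} and references therein). Much less is known when the data are carried by a null hypersurface $\N$. Our aim is to provide such bounds, with optimal constants, in all space-time dimensions $n+1\ge4$.

We start from the work of Chru\'sciel and Ifsits \cite{CI}. Extending an identity found for $\Lambda=0$ by Chru\'sciel and Paetz \cite{CP} (compare \cite{Tafel}), they defined a characteristic mass and expressed it through the data on $\N$ and a renormalised volume. Their formula rests on the Gauss--Bonnet theorem, which confines it to $n=3$, and the sign of the mass is left open there.

In Section~\ref{sBC} we fix the boundary conditions: $\N$ approaches a cone over a closed Einstein manifold $(\Sigma,h)$, of volume $|\Sigma|$, with ${\rm Ric}_h=(n-2)kh$. In Section~\ref{sCH} we replace the Gauss--Bonnet theorem by a pointwise divergence identity. This leads, in Section~\ref{sM}, to a balance formula for the mass $M$ which holds for all $n\ge3$ and all $\Lambda$.

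In Sections~\ref{sLB} and~\ref{sHM} we take $\Lambda=-n(n-1)/(2\ell^2)$ and $h$ of constant curvature $k$. Under the dominant energy condition we prove the following.
\begin{enumerate}
\item If $\N$ is a light-cone, then $M\ge0$ (Theorem~\ref{TC}).
\item If $\N$ has a weakly trapped cross-section of area $|\Sigma|\,r_A^{n-1}$, then
\begin{equation}\label{Pen}
M\ge\frac{(n-1)|\Sigma|}{16\pi}\Big(k\,r_A^{n-2}+\frac{r_A^n}{\ell^2}\Big)
\end{equation}
in each of the following cases: $k=0$; $k=1$ and $r_A\ge\ell$; $k=-1$, $n=3$ and $r_A\ge\ell/\sqrt3$ (Theorem~\ref{TP}). The last range contains all horizon radii of static black holes with $k=-1$.
\item Suppose that $\Sigma$ is a flat torus and that $\N$ is emitted by a closed spacelike submanifold of dimension $n-2$. Let $\cL$ be the least $h$-length in the homotopy class of the circles which collapse there. Then (Theorem~\ref{THM})
\begin{equation}\label{HM}
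M\ge-\frac{|\Sigma|}{16\pi\ell^2}\Big(\frac{4\pi\ell}{n\cL}\Big)^n .
\end{equation}
\end{enumerate}
All three bounds are attained, and we describe the cases of equality. The proofs require solving only ordinary differential equations along the generators.

Inequality \eqref{Pen} is the anti-de Sitter Penrose inequality; see \cite{IO,EH} for the conjecture. For spacelike data with $n=3$ and $k=1$, a proof for all areas is given in the recent preprint \cite{OA1}, and companion preprints \cite{OA2} treat $\Lambda=0$. In the other dimensions and topologies the sharp inequality was known, as far as we are aware, only for special data. These include symmetric data \cite{XY}, graphs \cite{GWWX}, and time-symmetric data with $n=3$, $k=-1$ and non-positive mass \cite{LN}; see \cite{AHK,GT} for positivity when $k=0$. The threshold $r_A=\ell$ is the Hawking--Page radius. It also appears, together with the linear bound that we find below it, in the work of Hao and Yu \cite{HY} on spherically symmetric scalar fields.

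The idea of approaching the Penrose inequality along a null hypersurface goes back to Ludvigsen and Vickers \cite{LV2}, for $n=3$ and $\Lambda=0$. There it has been carried through under supplementary conditions \cite{Bergqvist,MS,Roesch}; see \cite{WW} for null shells in Minkowski space-time.

Inequality \eqref{HM} was conjectured by Horowitz and Myers \cite{HM}. After partial results \cite{BCHMN}, Brendle and Hung \cite{BH} proved it for Riemannian data with scalar curvature at least $2\Lambda$ and $n\le7$. Our theorem involves no time-symmetry or maximality condition and no bound on $n$, and we know of no earlier result for characteristic data. The first statement above is the counterpart of known spacelike theorems \cite{CMT}. We include it because it settles the question of the sign in \cite{CI}.

Some limitations should be stated. As in \cite{CP,CI}, the hypersurface $\N$ is assumed to be smooth all the way to infinity, so our results do not imply the spacelike conjectures. We require faster decay of the shear than \cite{CI}; Section~\ref{sEx} shows that with the decay allowed there the mass has no lower bound. Finally, we do not obtain \eqref{Pen} for $k=1$ with $r_A<\ell$, nor for $k=-1$ with $n\ge4$.

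\section{Boundary conditions}\label{sBC}

Let $\bg$ be a Lorentzian metric in dimension $n+1\ge4$, with connection $\bD$, which solves the Einstein equations with cosmological constant $\Lambda\in\mathbb R$ and energy-momentum tensor $T$. We set
\[
m:=n-1 .
\]
The dominant energy condition is assumed throughout: $T(X,Y)\ge0$ for causal vectors $X,Y$ with the same time-orientation.

Let $\N$ be a smooth null hypersurface whose generators are labelled by the points $x$ of a closed connected $m$-manifold $\Sigma$ and carry an affine parameter $r\in(r_-(x),\infty)$. The field $L=\partial_r$ may be future or past directed, and a prime denotes $\partial_r$. Let $g$ be the metric induced on the level sets of $r$, with connection $\nabla$, scalar curvature $R_g$ and measure $\dd\mu$. Let $\Lb$ be the null normal to these level sets with $\bg(L,\Lb)=-2$. We put
\begin{gather*}
\chi=\tfrac12g',\qquad \tau=\tr_g\chi,\qquad \sigma=\chi-\frac\tau m\,g,\\
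\eta_A=\tfrac12\bg(\bD_AL,\Lb),\qquad \zeta=g^{AB}\bg(\bD_A\Lb,\partial_B).
\end{gather*}
The field $\xi$ of \cite{CI} equals $2\eta$.

Let $h$ be a metric on $\Sigma$ with ${\rm Ric}_h=(m-1)kh$, $k\in\{0,\pm1\}$, and with connection $D$. We assume that, for some $p>n/2$,
\begin{equation}\label{bc}
\begin{gathered}
g_{AB}=r^2\big(h_{AB}+O(r^{-p})\big),\qquad \eta_A=O(r^{-p}),\\
T(L,L)=O(r^{-2p-2}),\qquad T(L,\Lb)=O(r^{-2p}).
\end{gathered}
\end{equation}
Error terms keep their order under $x$-derivatives and gain a factor $r^{-1}$ under each $r$-derivative.

The threshold $n/2$ is the one familiar from the Hamiltonian mass of spacelike data. For $n=3$, the conformally smooth vacuum data of \cite{CI} have $|\sigma|^2=|\sigma|_4^2\,r^{-4}+O(r^{-5})$. If $|\sigma|^2_4=0$, they satisfy \eqref{bc} with $p=2$ after a shift of the origin of $r$ on each generator.

\section{Characteristic hypersurfaces}\label{sCH}

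\subsection{The constraint equations}

In an affine parameterisation the Einstein equations imply (\cite{CCM}, \cite[Section~3.2]{CI})
\begin{align}
\tau'&=-|\chi|^2-8\pi T(L,L),\label{c1}\\
(\partial_r+\tau)\eta_A&=(\dv\chi-\dd\tau)_A-j_A,\qquad j_A:=8\pi T(L,\partial_A),\label{c2}\\
(\partial_r+\tau)\zeta&=2|\eta|^2-2\dv\eta-R_g+2\Lambda+8\pi T(L,\Lb).\label{c3}
\end{align}
Define the area radius $\rho(r,x)$ by $\dd\mu=\rho^m\dd\mu_h$. Then $\tau=m\rho'/\rho$, and \eqref{c1} becomes
\begin{equation}\label{ray}
\rho''=-\frac\rho m\big(|\sigma|^2+8\pi T(L,L)\big).
\end{equation}
By \eqref{bc} we have $|\sigma|=O(r^{-p-1})$, $\rho'\to1$ and $\rho-r\to0$. Integrating \eqref{ray} from infinity gives
\begin{equation}\label{rho}
\rho=r+O(r^{1-2p}),\qquad z:=1/\rho'=1+O(r^{-2p}),\qquad 0<z\le1 .
\end{equation}
In particular $\tau>0$ on $\N$.

A \emph{cross-section} is a smooth graph $S=\{r=F(x)\}\subset\N$. Its tangent spaces are spanned by $\partial_A+\partial_AF\,L$. Its second null normal, normalised as before, is
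\[
\Lb_S=\Lb+2\nabla^SF-|\nabla F|^2L,
\]
where $\nabla F=g^{AB}\partial_AF\,\partial_B$ and $\nabla^SF$ is the gradient within $S$. Since $\bg(\bD_A\Lb,L)=\bg(\bD_L\Lb,\partial_A)=-2\eta_A$, the divergence of $\Lb$ along $S$ is $\zeta-4\eta(\nabla F)$. The expansion of $S$ in the direction $\Lb_S$ is therefore
\begin{equation}\label{zS}
\zeta_S=\zeta-4\eta(\nabla F)+2\Delta_SF-\tau|\nabla F|^2 .
\end{equation}

\subsection{A frame along the generators}

View $\chi$ and $\sigma$ as endomorphisms. Let $B(r,x)\in{\rm End}(T_x\Sigma)$ solve
\[
B'=-\chi B,\qquad \lim_{r\to\infty}\rho B={\rm Id}.
\]
The equation reads $(\rho B)'=-\sigma\rho B$, so the solution exists and is unique, and
\begin{equation}\label{B}
\det(\rho B)=1,\qquad \rho B={\rm Id}+O(r^{-p}),\qquad \tr(\rho B)=m+O(r^{-2p}).
\end{equation}
The third relation follows from the first two. Moreover $g(BX,BY)$ is independent of $r$, hence equal to $h(X,Y)$.

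Let $\epsilon_a$ be a local $h$-orthonormal frame, so that $e_a:=B\epsilon_a$ is $g$-orthonormal. Indices $a,b,c,d$ refer to this frame and are summed when repeated. The difference $\omega=\nabla-BDB^{-1}$ of two $g$-metric connections is a tensor, with components
\[
\omega_{abc}=g(\nabla_{e_a}e_b,e_c)-h(D_{e_a}\epsilon_b,\epsilon_c)=-\omega_{acb}.
\]
We write $t_c:=\omega_{aac}$. Comparison of the curvatures of the two connections gives
\[
BR^h(X,Y)B^{-1}=R^g(X,Y)-(\nabla_X\omega)_Y+(\nabla_Y\omega)_X+[\omega_X,\omega_Y].
\]
Taking the double trace we find
\begin{equation}\label{scal}
R_g=\cR+2\dv t+|t|^2+\omega_{abc}\omega_{bca},\qquad
\cR:=h\big(R^h(B\epsilon_a,B\epsilon_b)\epsilon_b,\epsilon_a\big).
\end{equation}
The function $\cR$ contains no derivatives of $B$. Since $h$ is Einstein, the part of $\rho^2\cR$ which is linear in $\rho B-{\rm Id}$ is a multiple of its trace. Thus \eqref{B} yields
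\begin{equation}\label{Ras}
\rho^2\cR=m(m-1)k+O(r^{-2p}).
\end{equation}
When $h$ has constant curvature,
\begin{equation}\label{Rk}
\cR=k\big((\tr B)^2-\tr B^2\big).
\end{equation}

The $r$-derivative of $\nabla$ is given by
\[
g(\nabla'_XY,W)=(\nabla_X\chi)(Y,W)+(\nabla_Y\chi)(X,W)-(\nabla_W\chi)(X,Y).
\]
Together with $e_a'=-\chi_{ab}e_b$ and \eqref{c2}, this gives transport equations for the frame components:
\begin{equation}\label{tr}
\begin{aligned}
\omega_{abc}'&=-\chi_{ad}\,\omega_{dbc}+\nabla_b\chi_{ac}-\nabla_c\chi_{ab},\\
\eta_a'&=-\chi_{ad}\,\eta_d-\tau\eta_a+(\dv\chi-\dd\tau)_a-j_a .
\end{aligned}
\end{equation}

\subsection{A divergence identity}

The next calculation is modelled on the Witten--Nester identity \cite{Witten,Nester}, which Ludvigsen and Vickers \cite{LV1} used with spinors transported along a null hypersurface. Here the frame takes the place of the spinor, so that $\Sigma$ need not carry Killing spinors or a spin structure.

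Identify the exterior algebra of $g$ with the Clifford algebra in which $e_ae_b+e_be_a=-2\delta_{ab}$. Left multiplication by a unit vector is a skew-symmetric isometry, and
\begin{equation}\label{cl}
e_a(e_b\wedge e_c)=e_a\wedge e_b\wedge e_c-\delta_{ab}e_c+\delta_{ac}e_b .
\end{equation}
A prime on an element of this algebra acts on its frame components. Set $v:=\eta-t$ and
\[
\Omega_a:=\eta_a+\tfrac12\omega_{abc}\,e_b\wedge e_c,\qquad
q:=e_a\Omega_a=v+\tfrac12\omega_{abc}\,e_a\wedge e_b\wedge e_c .
\]
With $|\Omega|^2=\sum_a|\Omega_a|^2$ we have
\[
|\Omega|^2=|\eta|^2+\tfrac12\omega_{abc}\omega_{abc},\qquad
|q|^2=|v|^2+\tfrac12\omega_{abc}\omega_{abc}+\omega_{abc}\omega_{bca}.
\]
Inserting \eqref{scal} into \eqref{c3} therefore gives
\begin{equation}\label{A1}
(\partial_r+\tau)\zeta+2\dv(\eta+t)+\cR-2\Lambda
=|\Omega|^2-|q|^2+2\langle\eta,q\rangle+8\pi T(L,\Lb).
\end{equation}

The right-hand side is indefinite, but $q$ satisfies a transport equation which is free of derivatives of $\chi$. Indeed, \eqref{cl} and the symmetry of $\chi$ give
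\[
\nabla_b\chi_{ac}\,e_a(e_b\wedge e_c)=\dd\tau-\dv\chi,
\]
so that \eqref{tr} implies
\[
q'=-\chi_{ab}\,e_b\Omega_a-\tau\eta-j .
\]
Combining this with \eqref{c1} we obtain
\begin{equation}\label{A2}
\begin{split}
(\partial_r+\tau)\frac{|q|^2}\tau={}&|q|^2-2\langle\eta,q\rangle+\frac2\tau\chi_{ab}\langle e_bq,\Omega_a\rangle-\frac2\tau\langle j,v\rangle\\
&+\frac{|q|^2}{\tau^2}\big(|\chi|^2+8\pi T(L,L)\big).
\end{split}
\end{equation}
Define
\[
P_a:=\Omega_a+\tau^{-1}\chi_{ab}\,e_bq,\qquad
K:=\Lb-\frac2\tau\,v+\frac{|q|^2}{\tau^2}\,L .
\]
Then $\bg(K,L)=-2$ and $\bg(K,K)=4\tau^{-2}(|v|^2-|q|^2)\le0$, whence $T(L,K)\ge0$. Adding \eqref{A1} and \eqref{A2} proves:

\begin{Proposition}
At every point of $\N$,
\begin{equation}\label{id}
(\partial_r+\tau)\Big(\zeta+\frac{|q|^2}\tau\Big)+2\dv(\eta+t)+\cR-2\Lambda=|P|^2+8\pi T(L,K)\ge0 .
\end{equation}
\end{Proposition}

\section{Characteristic mass}\label{sM}

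\subsection{Definition}

Let
\[
Z(\rho):=mk\rho^{m-1}-\frac{2\Lambda}n\rho^n .
\]
We define the mass $M$ by
\begin{equation}\label{M}
16\pi M:=\lim_{r_1\to\infty}\Big(\int_{\{r=r_1\}}\zeta\,\dd\mu+|\Sigma|\,Z(r_1)\Big).
\end{equation}
Existence of the limit is shown in the next subsection. As an example, the Birmingham metrics are
\begin{equation}\label{Bir}
-\frac{Z(r)-Z_0}{mr^{m-1}}\,\dd u^2-2\,\dd u\,\dd r+r^2h,\qquad Z_0\in\mathbb R .
\end{equation}
On a level set of $u$ they induce $g=r^2h$, $\eta=0$ and $r^m\zeta=Z_0-Z(r)$, so that $16\pi M=Z_0|\Sigma|$. We call such fields \emph{Birmingham data}.

Up to normalisation, $M$ is the mass of \cite{CI}. The latter is $\mTB=\frac1{8\pi}\int(\bg_{uu})_{n-2}\,\dd\mu_h$, where the integrand is the coefficient of $\rho^{2-n}$ in Bondi coordinates. In the notation of \cite{CI},
\[
\bg_{uu}=\frac{\nu_0^2\rho}m\big(\zeta^{\rm Bo}-2\nu^0\nabla_A\nu^A\big)+\nu_A\nu^A ,
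\]
and the constraints for $\nu_0$ and $\nu^A$ give $|\nu_0|=z$ and $\nu^A=O(r^{-p-1})$. We have $\zeta=O(r)$ by \eqref{c3}, so \eqref{rho} and \eqref{zS} show that $\nu_0^2\rho^m\zeta^{\rm Bo}=\rho^m\zeta+o(1)$. The divergence does not contribute to the limit of the integral. Hence
\[
M=\tfrac12(n-1)\,\mTB .
\]
The factor equals one for $n=3$. In general it makes $M$ the Hamiltonian mass of \eqref{Bir}.

\subsection{The balance formula}

Let $S=\{r=F(x)\}$ be any cross-section and let $\N_S=\{r\ge F(x)\}$. We integrate \eqref{id} against $\dd\mu\,\dd r$ over $\N_S\cap\{r\le r_1\}$. Since $2(\eta+t)=4\eta-2v$, the integrand of the boundary term at $S$ is
\[
\zeta+\frac{|q|^2}\tau-\langle4\eta-2v,\nabla F\rangle
=\zeta_S-2\Delta_SF+\frac{|q+\tau\nabla F|^2}\tau ,
\]
where \eqref{zS} has been used. The Laplacian integrates to zero.

By \eqref{bc} and \eqref{B}, the norms of $\Omega$, $q$ and $P$ are $O(r^{-p-1})$, and \eqref{c2} gives $|j|=O(r^{-p-2})$. The right-hand side of \eqref{id} is thus $O(r^{-2p})$, which is integrable because $2p>m+1$. The integral of $|q|^2/\tau$ over $\{r=r_1\}$ tends to zero.

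Next, \eqref{rho} and \eqref{Ras} give
\[
Z(\rho)=Z(r)+o(1),\qquad \partial_rZ(\rho)-(\cR-2\Lambda)\rho^m=O(r^{m-2p}).
\]
Hence the limit
\begin{equation}\label{G}
G(x):=\lim_{r_1\to\infty}\Big(Z\big(\rho(r_1,x)\big)-\int_{F(x)}^{r_1}(\cR-2\Lambda)\rho^m\,\dd r\Big)
\end{equation}
exists uniformly in $x$. The same estimates give the existence of a renormalised volume and a renormalised curvature integral,
\begin{align*}
V_{\rm ren}&:=\lim_{r_1\to\infty}\Big(\int_{\N_S\cap\{r\le r_1\}}\dd\mu\,\dd r-\frac{|\Sigma|}n\,r_1^n\Big),\\
\cR_{\rm ren}&:=\lim_{r_1\to\infty}\Big(\int_{\N_S\cap\{r\le r_1\}}\cR\,\dd\mu\,\dd r-mk|\Sigma|\,r_1^{m-1}\Big),
\end{align*}
and $\int_\Sigma G\,\dd\mu_h=2\Lambda V_{\rm ren}-\cR_{\rm ren}$. Letting $r_1\to\infty$, we arrive at:

\begin{Theorem}\label{TB}
Let $n\ge3$ and $\Lambda\in\mathbb R$, and let $\N$ be as in Section~\ref{sBC}. Then the limit \eqref{M} exists, and for every cross-section $S$
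\begin{equation}\label{bal}
\begin{split}
16\pi M={}&\int_{\N_S}\big(|P|^2+8\pi T(L,K)\big)\dd\mu\,\dd r\\
&+\int_S\Big(\zeta_S+\frac{|q+\tau\nabla F|^2}\tau\Big)\dd\mu
+2\Lambda V_{\rm ren}-\cR_{\rm ren}.
\end{split}
\end{equation}
In particular
\begin{equation}\label{main}
16\pi M\ge\int_S\zeta_S\,\dd\mu+\int_\Sigma G\,\dd\mu_h .
\end{equation}
\end{Theorem}

For a light-cone with $n=3$, and $S$ shrinking to the vertex, our $V_{\rm ren}$ becomes the modified volume $\widetilde V_{\rm ren}$ considered in \cite[Section~9]{CI}.

\section{Lower bounds, $\Lambda<0$}\label{sLB}

In this section and the next, $h$ has constant curvature and $2\Lambda=-mn/\ell^2$. Thus
\[
Z(\rho)=m\big(k\rho^{m-1}+\ell^{-2}\rho^n\big).
\]
When $k=-1$ we assume that $n=3$. We set $\rho_c=0$ for $k\ge0$ and $\rho_c=\ell/\sqrt3$ for $k=-1$. Then $Z$ decreases on $(0,\rho_c)$ and increases on $(\rho_c,\infty)$.

\subsection{The renormalised terms}

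The function $G$ can be estimated on each generator separately. Write $\rho_S(x)=\rho(F(x),x)$, and let a dot denote $\dd/\dd\rho$.

Suppose first that $k=0$, or that $k=-1$ and $m=2$. By \eqref{B} and \eqref{Rk} we have $\rho^2\cR=m(m-1)k$ exactly. Hence $(\cR-2\Lambda)\rho^m=\dot Z$, and
\[
G=Z(\rho_S)+\int_{\rho_S}^\infty\dot Z\,(1-z)\,\dd\rho .
\]
Since $0\le1-z<1$, this is at least $Z(\max(\rho_S,\rho_c))$. Equality requires $\rho_S\ge\rho_c$ and $z\equiv1$.

Now let $k=1$. For $m\ge3$ the shear can make $\rho^2\cR$ larger than $m(m-1)$, and this has to be compensated by the focusing that the shear produces. Set
\[
C_a:=h(B\epsilon_a,\epsilon_c)\,e_c,\qquad \gamma:=e_aC_a,\qquad C^\circ_a:=C_a+\frac1m e_a\gamma .
\]
We have $|\gamma|^2=(\tr B)^2-\tr B^2+|C|^2$. Also $e_aC_a^\circ=0$, so that $|C|^2=|C^\circ|^2+|\gamma|^2/m$. Therefore
\[
\cR=\frac{m-1}m|\gamma|^2-|C^\circ|^2 .
\]
From $C_a'=-\chi_{ab}C_b$ and $\sigma_{ab}e_ae_b=0$ we get $(\rho\gamma)'=-\rho\,\sigma_{ab}\,e_aC_b^\circ$. The locally Lipschitz function $u:=\max(1,\rho|\gamma|/m)$ thus satisfies, almost everywhere,
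\begin{equation}\label{u}
|u'|\le\frac\rho m|\sigma||C^\circ|,\qquad
\cR\le m(m-1)\frac{u^2}{\rho^2}-|C^\circ|^2 .
\end{equation}
Moreover $u=1+O(r^{-2p})$ by \eqref{B}. Put
\[
X:=m\rho^{m-1},\qquad Y:=Z(\rho)-Z(\rho_S),\qquad U:=\sqrt Y+(u-1)\sqrt X .
\]
For $r>F$, equation \eqref{ray} gives
\begin{equation}\label{zU}
\begin{split}
(zU^2)'={}&\Big[\dot Y+2(u-1)\frac{\dd\sqrt{XY}}{\dd\rho}+(u-1)^2\dot X\Big]+2zU\sqrt X\,u'\\
&+z^2U^2\frac\rho m\big(|\sigma|^2+8\pi T(L,L)\big).
\end{split}
\end{equation}
Since $\dot Y=\dot X-2\Lambda\rho^m>\dot X>0$, we have
\[
\frac{\dd\sqrt{XY}}{\dd\rho}=\frac{\dot XY+X\dot Y}{2\sqrt{XY}}\ge\sqrt{\dot X\dot Y}>\dot X .
\]
So the square bracket in \eqref{zU} is at least $u^2\dot X-2\Lambda\rho^m$, with strict inequality where $u>1$. By \eqref{u} and $X\rho/m=\rho^m$,
\[
2zU\sqrt X\,|u'|\le z^2U^2\frac\rho m|\sigma|^2+\rho^m|C^\circ|^2 .
\]
The second inequality in \eqref{u} now shows that
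\begin{equation}\label{zU2}
(zU^2)'\ge(\cR-2\Lambda)\rho^m .
\end{equation}
At infinity $zU^2=Z(\rho)-Z(\rho_S)+o(1)$, because $2p>n$, while $zU^2\ge0$ at $S$. Integration of \eqref{zU2} gives $G\ge Z(\rho_S)$.

If equality holds almost everywhere in \eqref{zU2}, then $u\equiv1$. Hence $u'=0$, and the last term in \eqref{zU} must vanish. We have shown:

\begin{Lemma}\label{L}
On every generator $G\ge Z(\max(\rho_S,\rho_c))$. If equality holds, then $\rho_S\ge\rho_c$, and $\sigma$ and $T(L,L)$ vanish on that generator for $r\ge F$.
\end{Lemma}

For the cases of equality we will use the following observation. Suppose that $\sigma$, $T(L,L)$, $P$ and $T(L,K)$ vanish on $\N_S$. Then $\rho=r$, $B=r^{-1}{\rm Id}$ and $\omega=0$. The scalar part of $P_a$ is $(1-1/m)\eta_a$, so $\eta=0$ and $K=\Lb$. In view of \eqref{c3},
\begin{equation}\label{rig}
g=r^2h,\qquad \eta=0,\qquad \big(r^m\zeta+Z(r)\big)'=0\qquad\text{on }\N_S .
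\end{equation}

\subsection{Trapped cross-sections}

We call $S$ \emph{weakly trapped} if $\zeta_S\ge0$. For past-directed $L$ this says that the future outgoing expansion of $S$ is non-positive. This is the configuration used in characteristic numerical evolutions with $\Lambda<0$, where null hypersurfaces run from the conformal boundary to an apparent horizon \cite{CY}.

Write the area of $S$ as $|S|=|\Sigma|\,r_A^m$, so that $r_A^m$ is the $h$-average of $\rho_S^m$. For weakly trapped $S$, inequality \eqref{main} and Lemma~\ref{L} give
\begin{equation}\label{avg}
16\pi M\ge\int_\Sigma H(\rho_S^m)\,\dd\mu_h,\qquad H(s):=Z\big(\max(s^{1/m},\rho_c)\big).
\end{equation}
For $s=\rho^m>\rho_c^m$ we have
\[
\frac{\dd H}{\dd s}=\frac{(m-1)k}\rho+\frac{n\rho}{\ell^2}.
\]
If $k\le0$, it follows that $H$ is convex, and strictly so for $s>\rho_c^m$.

If $k=1$, then $H$ is strictly convex for $s\ge\ell^m$. Furthermore
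\[
H(s)=ms\Big(\frac1\rho+\frac\rho{\ell^2}\Big)\ge\frac{2ms}\ell ,
\]
with equality, and tangency, only at $\rho=\ell$. Replacing $H$ by $2ms/\ell$ on $(0,\ell^m)$ thus produces a convex minorant of $H$.

In either case Jensen's inequality can be applied to \eqref{avg}. Suppose that $r_A\ge\rho_c$, and that $r_A\ge\ell$ if $k=1$. Then the result is $16\pi M\ge|\Sigma|Z(r_A)$. Equality forces equality in Lemma~\ref{L}, then $\rho_S\equiv r_A$, and also $\zeta_S=0$ and the vanishing of the bulk integral in \eqref{bal}. So \eqref{rig} holds with $S=\{r=r_A\}$, and $r^m\zeta=Z(r_A)-Z(r)$. This proves:

\begin{Theorem}\label{TP}
Let $\Lambda<0$ and let $\N$ be as in Section~\ref{sBC}, with $h$ of constant curvature. Let $S$ be a weakly trapped cross-section. Then \eqref{Pen} holds in each of the following cases:
\begin{enumerate}
\item $k=0$ and $n\ge3$;
\item $k=1$, $n\ge3$ and $r_A\ge\ell$;
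\item $k=-1$, $n=3$ and $r_A\ge\ell/\sqrt3$.
\end{enumerate}
Equality holds if and only if $\N_S$ carries Birmingham data and $S$ is the horizon section $\{r=r_A\}$.

For smaller areas one has $M\ge(n-1)|S|/(8\pi\ell)$ if $k=1$, and $16\pi M\ge|\Sigma|Z(\ell/\sqrt3)$ if $k=-1$ and $n=3$.
\end{Theorem}

For $\Lambda=0$ and $k=1$ the function $H$ would be concave. It is the volume term which allows one to pass from \eqref{avg} to a bound in terms of the area.

\subsection{Light-cones}\label{ssC}

Let $\Gamma$ be a point or a closed connected spacelike submanifold. We say that $\N$ is \emph{emitted by} $\Gamma$ if $\Sigma$ is the bundle of null rays normal to $\Gamma$ with the time-orientation of $L$, and the generator labelled by $x$ is
\[
r\mapsto\exp\big((r-r_-(x))L_x\big).
\]
Here $L_x$ is a vector in the ray $x$, and $L_x$ and $r_-$ are smooth in $x$.

Let $S_\varepsilon=\{r=r_-(x)+\varepsilon\}$. Take normal coordinates at a point $o\in\Gamma$ and dilate them by $1/\varepsilon$. As $\varepsilon\to0$, the metric $\varepsilon^{-2}\bg$ tends to the Minkowski metric, and $S_\varepsilon$ tends to
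\begin{equation}\label{model}
\{W+L_x:\ W\in T_o\Gamma,\ x\text{ in the fibre over }o\}.
\end{equation}
By smoothness of the exponential map, the convergence is smooth on compact sets and uniform in $o$. Consequently $\varepsilon\zeta_{S_\varepsilon}$ and $\varepsilon\tau$ converge uniformly to the corresponding expansions of \eqref{model}.

Let $\Gamma$ be a point. Then $\Sigma$ is a sphere and $k=1$. Since $|S_\varepsilon|=O(\varepsilon^m)$ and $m\ge2$, the integral of $\zeta_{S_\varepsilon}$ tends to zero. Thus \eqref{main} and Lemma~\ref{L} give $M\ge0$.

If $M=0$, all the discarded non-negative terms tend to zero with $\varepsilon$. So $P$ and $T(L,K)$ vanish on $\N$. By Fatou's lemma, equality holds almost everywhere in \eqref{zU2} with $\rho_S$ replaced by zero, which gives $\sigma=0=T(L,L)$ as before. Hence \eqref{rig} holds on $\N$. The vertex is then at $r=0$, where $r^m\zeta\to0$. We conclude:

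\begin{Theorem}\label{TC}
Let $\Lambda<0$, $n\ge3$, and let $\N$ be a light-cone as in Section~\ref{sBC}, with $h$ round. Then $M\ge0$. Equality holds if and only if $(g,\eta,\zeta)$ are the data of a light-cone in anti-de Sitter space-time.
\end{Theorem}

\section{The Horowitz--Myers bound}\label{sHM}

Let $(\Sigma,h)$ be a flat torus, so that $\cR=0$. Let $\N$ be emitted by a submanifold $\Gamma$ of dimension $n-2$, which need not be totally geodesic or flat. Then $\Sigma$ is a circle bundle over $\Gamma$. Its fibres are not contractible in $\Sigma$, since otherwise $\mathbb R^m$ would be a circle bundle over a manifold, which the Gysin sequence forbids. Let $\cL>0$ be the least $h$-length in their free homotopy class, and set
\[
r_0:=\frac{4\pi\ell}{n\cL}.
\]

\subsection{An estimate along the generators}

Let $X$ be an $h$-unit vector tangent to the fibre at $x$, and let $J:=|X|_g$. Define $y>r_0$, $c\in(0,1)$ and $\psi$ as functions of $J>0$ by
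\[
J=yc,\qquad c^2=1-\Big(\frac{r_0}y\Big)^n,\qquad \psi=\frac{n+(m-1)c^2}{2c}.
\]
Differentiating, we find
\begin{equation}\label{psi}
\frac{\dd\log J}{\dd\log y}=\frac{n-(m-1)c^2}{2c^2}=-\frac{\dd\psi}{\dd c},\qquad
J\frac{\dd\psi}{\dd J}=-\frac{n(1-c^2)}{2c}=mc-\psi .
\end{equation}
Put $\alpha:=J'/J=\chi(X,X)/J^2$ and $\beta:=(\tau-\alpha)/(m-1)$. By \eqref{c1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ab}
-\tau'\ge|\chi|^2\ge\alpha^2+(m-1)\beta^2 .
\end{equation}
The function $\Phi:=\rho^m\psi^2/\tau$ therefore satisfies
\begin{equation}\label{Phi}
\begin{split}
\rho^{-m}\Phi'&=\psi^2\Big(1-\frac{\tau'}{\tau^2}\Big)+2\psi(mc-\psi)\frac\alpha\tau\\
&\ge m(m-1)\frac{\psi^2\beta^2}{\tau^2}+2mc\psi\Big(1-(m-1)\frac\beta\tau\Big)\\
&=mn+m(m-1)\Big(\frac{\psi\beta}\tau-c\Big)^2 .
\end{split}
\end{equation}
For large $r$ we have $y/\rho\to1$, $\psi^2=m^2+m(r_0/y)^n+O(y^{-2n})$ and $\rho^m/\tau=z\rho^n/m$. By \eqref{rho},
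\[
\Phi=m\rho^n+r_0^n+o(1).
\]
Integrating \eqref{Phi} and comparing with \eqref{G}, we get $\ell^2G\ge\Phi|_S-r_0^n$. Thus \eqref{main} gives, for every cross-section,
\begin{equation}\label{HMS}
16\pi M+\frac{r_0^n|\Sigma|}{\ell^2}\ge\int_S\Big(\zeta_S+\frac{\psi^2}{\ell^2\tau}\Big)\dd\mu .
\end{equation}

\subsection{The contribution of $\Gamma$}

We apply \eqref{HMS} to $S_\varepsilon$. Choose a smooth unit timelike normal field $E_0$ along $\Gamma$, oriented as $L$, and complete it locally to an orthonormal frame of the normal bundle. Then
\[
L_x=w^{-1}(E_0+\cos\theta\,E_1+\sin\theta\,E_2)
\]
for a smooth function $w>0$ on $\Sigma$. Let $\lambda:=|\partial_\theta|_h$.

The surface \eqref{model} is the product of $\mathbb R^{n-2}$ with the graph $s=1/w(\theta)$ in the standard light-cone of $\mathbb R^{1,2}$. On that cone $\tau=-\zeta=1/s$ and $\eta=0$. We apply \eqref{zS}, and multiply by $w$ to account for the normalisation of $L$. The expansion of \eqref{model} is found to be $w_\theta^2-2ww_{\theta\theta}-w^2$. By Section~\ref{ssC}, uniformly on $S_\varepsilon$,
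\begin{gather*}
\varepsilon\zeta_{S_\varepsilon}\to w_\theta^2-2ww_{\theta\theta}-w^2,\qquad \varepsilon\tau\to1,\\
\varepsilon^{-1}J\to\frac1{w\lambda},\qquad \varepsilon^{-1}\dd\mu\to w^{-1}\dd\theta\,\dd\mu_\Gamma .
\end{gather*}
As $J\to0$ we have $J\psi\to nr_0/2=2\pi\ell/\cL$. The right-hand side of \eqref{HMS} thus tends to
\begin{equation}\label{core}
\int_\Gamma\int_0^{2\pi}\Big(\frac{w_\theta^2}w-w+\frac{4\pi^2\lambda^2w}{\cL^2}\Big)\dd\theta\,\dd\mu_\Gamma .
\end{equation}

We claim that the inner integral is non-negative on each fibre. This is a variant of a known Sobolev inequality on the circle \cite{EHL}, and has a short proof. Let $l=\int_0^{2\pi}\lambda\,\dd\theta\ge\cL$ be the length of the fibre, and put
\[
f(\theta):=\sqrt w\,\exp\Big(\frac{i\pi}l\int_0^\theta\lambda\Big).
\]
Then $f(\theta+2\pi)=-f(\theta)$, so the Fourier frequencies of $f$ lie in $\mathbb Z+\frac12$. Hence
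\[
0\le\int_0^{2\pi}\big(4|f_\theta|^2-|f|^2\big)\dd\theta
=\int_0^{2\pi}\Big(\frac{w_\theta^2}w-w+\frac{4\pi^2\lambda^2w}{l^2}\Big)\dd\theta .
\]
Since $l\ge\cL$, the claim follows, and with it \eqref{HM}.

Suppose that equality holds in \eqref{HM}. Then every fibre has length $\cL$. The fibres are therefore parallel closed geodesics, and $\vartheta:=h(X,\cdot)$ is parallel. Equality in \eqref{ab} shows that $\chi$ acts as $\alpha$ on $X$ and as $\beta$ on its orthogonal complement. Integrating from infinity,
\[
g=J^2\vartheta^2+\tilde y^2(h-\vartheta^2),\qquad \tilde y'/\tilde y=\beta,\qquad \tilde y/J\to1 .
\]
Equality in \eqref{Phi} gives $\psi\beta=c\tau$. Thus $\beta>0$, and by \eqref{psi}
\[
\frac\alpha\beta=\frac\psi c-(m-1)=\frac{\dd\log J}{\dd\log y}.
\]
It follows that $\tilde y=y$, that $y$ increases from $r_0$ to infinity along the generators, and that
\begin{equation}\label{gHM}
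g=y^2\big(h-(r_0/y)^n\,\vartheta^2\big).
\end{equation}
The Horowitz--Myers metric is obtained by adding $-\ell^{-2}y^2\dd t^2+\ell^2(yc)^{-2}\dd y^2$ to \eqref{gHM}. We have proved:

\begin{Theorem}\label{THM}
Let $\Lambda<0$, $n\ge3$, and let $\N$ be as in Section~\ref{sBC}, with $(\Sigma,h)$ a flat torus. If $\N$ is emitted by a closed spacelike submanifold of dimension $n-2$, then \eqref{HM} holds. In the case of equality, $\N$ with its degenerate metric is isometric to the null hypersurface emitted by the core $\{t=0,\,y=r_0\}$ of a Horowitz--Myers metric.
\end{Theorem}

\section{Examples}\label{sEx}

\subsection{Extremal and non-symmetric data}

The metrics \eqref{Bir} with $Z_0=Z(r_A)$ saturate \eqref{Pen}. For the Horowitz--Myers metrics one has $\omega=\eta=0$, $y'=c$, $\beta=c/y$ and $\tau=\psi/y$, while $w$ is constant and $\lambda=\cL/2\pi$. Every inequality in Section~\ref{sHM} is then an equality, so \eqref{HM} is attained.

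The proofs use only \eqref{c1}--\eqref{c3} and the behaviour of the fields at the two ends of $\N$. There are many solutions of these equations without symmetry. Take $g=\rho^2\hat g(\rho,x)$, where $\hat g=h+O(\rho^{-n})$ is any family of metrics with the volume form of $h$. In vacuum, \eqref{ray} determines $r$, and \eqref{c2}--\eqref{c3} determine $\eta$ and $\zeta$ from their values on a cross-section $S$. Conditions \eqref{bc} then hold with $p=n-1$. One can prescribe $\zeta_S=0$ on an arbitrary $S$. One can also let the data coincide with those of a model near its vertex or core, and choose $\hat g$ freely further out.

\subsection{Data with arbitrarily negative mass}

We show that neither the sign of $\Lambda$ nor the decay of the shear can be dispensed with. Let $n=3$ and let $h$ be round. Let $Q\not\equiv0$ be a field of trace-free $h$-symmetric endomorphisms. Consider the vacuum light-cone data
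\[
g=\rho^2h\big(e^{2\varphi(\rho)Q}\,\cdot\,,\cdot\big),
\]
with $\varphi$ smooth and vanishing near $\rho=0$. By \eqref{ray},
\[
z=\exp\Big(-\frac{|Q|^2}2\int_\rho^\infty s\,\dot\varphi(s)^2\,\dd s\Big).
\]
In both examples below the no-logs conditions of \cite{CI} hold. By \cite[Section~5.2]{CI}, $16\pi\mTB$ is then the integral over $\Sigma$ of the coefficient of $\rho^{-2}$ in $\zeta^{\rm Bo}$.

The part $\delta\zeta$ of $\zeta^{\rm Bo}$ which depends on $\Lambda$ solves $(\partial_\rho+2/\rho+\dot z/z)\,\delta\zeta=2\Lambda$, see \cite[Section~4.6]{CI}. Regularity at the vertex gives
\[
\delta\zeta=\frac{2\Lambda}{\rho^2z}\int_0^\rho s^2z\,\dd s .
\]
Hence $16\pi\mTB=A+2\Lambda V$, with $A$ and $V$ independent of $\Lambda$. Replacing $\varphi(\rho)$ by $\varphi(\rho/b)$, $b>0$, multiplies $A$ by $b$ and $V$ by $b^3$. So $\mTB\to-\infty$ as $b\to\infty$ whenever $\Lambda V<0$.

If $\varphi\not\equiv0$ has compact support, then \eqref{bc} holds, and
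\[
V=-\int_\Sigma\int_0^\infty s^2(1-z)\,\dd s\,\dd\mu_h<0 .
\]

Next, choose $\varphi=1/\rho$ for large $\rho$, with $|\dot\varphi|\le\rho^{-2}$ everywhere. Then $|\sigma|_4^2=|Q|^2$, and $z\ge\exp(-|Q|^2/4\rho^2)$, with equality for large $\rho$. The expansion of $z$ at infinity is even in $1/\rho$, and we find
\[
V=\int_\Sigma\int_0^\infty\Big(\frac{|Q|^2}4-s^2(1-z)\Big)\dd s\,\dd\mu_h>0 .
\]
This establishes:

\begin{Proposition}
Let $n=3$. For $\Lambda>0$ the mass $\mTB$ is unbounded below on vacuum light-cone data satisfying \eqref{bc}. For $\Lambda<0$ it is unbounded below on vacuum light-cone data satisfying the no-logs conditions of \cite{CI}, if $|\sigma|_4^2\not\equiv0$ is allowed.
\end{Proposition}

The first statement parallels the negative energies found for linear fields on de Sitter space-time in \cite{ABK}.

\section{Conclusions}

The identity \eqref{id} removes the restriction to four space-time dimensions from the balance formula for the characteristic mass. Apart from the expansion of the inner boundary, the only terms in \eqref{bal} without a sign are renormalised integrals which can be estimated one generator at a time. For $\Lambda<0$ these estimates are sharp. They single out anti-de Sitter space-time, the Birmingham black holes and the Horowitz--Myers metrics as minimisers, according to whether $\N$ starts at a point, at a trapped surface of given area in the ranges of Theorem~\ref{TP}, or at a submanifold of codimension three.

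Two cases of \eqref{Pen} are not reached by our argument. For $k=-1$ and $n\ge4$ one needs a substitute for \eqref{zU2}. For $k=1$ and $r_A<\ell$ the averaging of \eqref{avg} loses information, and one would have to use the squares in \eqref{bal}, which we have discarded. It would also be of interest to allow $\N$ to have caustics.

\end{document}
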